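\documentclass[12pt,fleqn]{article} \textheight=9in
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ode}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lem}[claim]{Lemma}

\begin{document}

\title{Avoided crossings on a magnetic cylinder:\\
a short proof of the propagation theorem\\
for perturbed Born-Oppenheimer states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small An electron wave packet travelling along a slowly modulated
tube in an axial magnetic field splits when it meets a narrow avoided
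crossing of two angular levels. Exner and Joye described the
splitting, phases included, by Born-Oppenheimer states built from
second-order perturbation theory. We give a short, self-contained
proof of their theorem. It rests on one estimate for the product of a
scalar wave packet and a vector depending on position alone, and it
needs neither the Hagedorn-Joye theorem nor a fine comparison of
classical flows. It also yields a rate of convergence and a closed
form for the transition phase.}
\end{quote}

\section{Introduction}

An electron on a conducting tube threaded by a magnetic flux has a
discrete family of angular levels, whose energies depend on the radius
of the tube. If the radius varies along the axis, two levels may meet.
This has no dynamical consequence while the rotational symmetry is
intact. An impurity or a transverse electric field, however, opens a
small gap, and a wave packet passing through the gap region is then
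shared between the two levels. The process is a mesoscopic counterpart
of a non-adiabatic molecular collision, with the axial coordinate in
the role of the internuclear distance.

Exner and Joye \cite{EJ} analysed it when the radius varies on the
length scale $\delta^{-2}$ and the symmetry is broken at order
$\delta$. Their main result, \cite[Theorem~5.7]{EJ}, says that an
incoming Born-Oppenheimer (B-O) state evolves, up to an error vanishing
with $\delta$, into a combination of two outgoing ones with
Landau-Zener coefficients. All three states are constructed from
perturbation theory, so the exact transverse spectrum need not be
known. The aim of the present paper is to prove this theorem directly.

The original proof has three layers. The first is the theorem of
Hagedorn and Joye \cite{HJ}, which treats states built from the exact
eigenvalues and eigenvectors. The second shows, through derivative
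bounds for the mixing angles and geometric phases of these
eigenvectors, that the curvature of the tube does not spoil that
construction. The third compares the exact and the perturbed classical
flows to an accuracy $o(\delta^2)$. Later work has extended \cite{HJ}
in other directions: to different sizes of the gap \cite{Ro}, to a
nonlinear model \cite{Ha}, and to packets passing through or near
conical intersections of $2\times2$ potentials \cite{FGH,Cu}. The
method of \cite{FGH}, on which \cite{Cu} builds, combines a normal form
with superadiabatic projectors. These papers also work with the exact
eigenvalues.

The picture behind our argument is the following. Every trial function
has the form $u(x,t)U(x)$, where $u$ is a scalar wave packet and the
vector $U$ does not depend on time. A single computation gives the
error of any such product, including the effects of the curvature and
of an inexact potential. Away from the crossing, $U$ is the spectral
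projection of a fixed Fourier mode. The perturbed states are then seen
to be approximate solutions in their own right, so there is no need to
compare them with exact ones. Near the crossing, $U$ is one fixed
solution of the Landau-Zener system in the variable $x/\delta$. To join
the two descriptions we use energy conservation: once the phase
$\int_0^xk-Et$ is factored out, $k$ being the classical momentum at
energy $E$, all the scalar packets have the same envelope. This
replaces the small-time expansions of trajectories and actions, and
their logarithms. It is here that we profit from the axial motion
being one-dimensional, a restriction which \cite{HJ,FGH,Cu} do not
make.

Several ingredients are borrowed. The wave packets and their scalar
propagation are due to Hagedorn \cite{H98}. The division into inner
and outer times, and the use of the mean level for the inner ones, come
from \cite{H91,H94,HJ}. Taking position as the evolution variable is
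customary in stationary WKB theory; see \cite{HJ05,CdV} for avoided
crossings. We solve the Landau-Zener system \cite{Ze} by the contour
integral method of Majorana \cite{Ma}, whose use for the phases is
explained in \cite{KISN}.

The model and the states are described in Sections~2 and~3, the basic
estimate is proved in Section~4, and the result is
Theorem~\ref{main}. The appendix solves the Landau-Zener system and
checks that the states of \cite{EJ} are among those we treat. There we
also correct a misprinted sign in their starting data, and evaluate a
constant in the phase which \cite{EJ} leaves implicit.

\section{The Hamiltonian}

The state space is $L^2(\R;L^2(S^1))$. We write $|\cdot|$ for the norm
of $L^2(S^1)$ and $\|\cdot\|$ for the $L^2$ norm in $x$. A prime means
$\partial_x$, and $\ode(2)$ stands for $\ode(x^2+\delta^2)$. The
parameter $\delta>0$ is small, and constants are independent of
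$\delta$ and $t$.

With $p=-i\delta^2\partial_x$, the equation derived in \cite{EJ} is
\begin{equation}\label{schro}
 i\delta^2\partial_t\psi=H\psi,\qquad
 H=\frac12\,p\,\frac1{1+\delta^4v_1}\,p+g(x,\delta),
\end{equation}
where, for a tube of radius $R>0$ in the field $\mathsf B$,
\[
 g(x,\delta)=\frac1{2R^2}\Big(-i\partial_\theta+\frac{\mathsf BR^2}2\Big)^2
 +v_2+\delta W .
\]
The radius and the geometric terms $v_1\ge0$ and $v_2$ are smooth real
functions of $(x,\delta)$, and $W$ is a smooth real function of
$(x,\theta,\delta)$. We put $D=H^2(S^1)$ and let $H$ be any
self-adjoint extension of (\ref{schro}) from $C_0^\infty(\R;D)$.

As in \cite{EJ}, we suppose that the crossing has been normalized by a
linear change of variables, which multiplies $g$ by a positive
constant. We use only the following properties.

\medskip\noindent
{\bf H0:} {\it The operator $g(x,\delta)$ is self-adjoint on $D$ and is
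smooth in $(x,\delta)$ as a bounded map $D\to L^2(S^1)$. For every $x$,
$g(x,0)$ is diagonal in the Fourier basis.}

\medskip\noindent
{\bf H1:} {\it The functions $v_1$ and $v_1'$ are bounded.}

\medskip\noindent
{\bf H2:} {\it Near $(x,\delta)=(0,0)$, two eigenvalues of $g$ are
isolated from the rest of the spectrum. Their two-dimensional spectral
subspace has a smooth orthonormal basis $\psi_1(x,\delta)$,
$\psi_2(x,\delta)$ in which $g$ has the matrix
\begin{equation}\label{normal}
 \bar V+\begin{pmatrix}\beta&\gamma+i\sigma\\ \gamma-i\sigma&-\beta\end{pmatrix},
 \qquad b:=(\beta,\gamma,\sigma)=(rx,r\delta,0)+\ode(2),
\end{equation}
with $r>0$.}

\medskip
The two eigenvalues are $\bar V+\ell|b|$, where $\ell=1$ for the upper
level $\cA$ and $\ell=-1$ for the lower level $\cB$. We shall also use
the value $\ell=0$, which gives their mean.

Put $e_n=\psi_n(0,0)$. At $\delta=0$ the spectral subspace is spanned by
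two fixed Fourier modes. They diagonalize the restriction of
$(g(x,0)-\bar V(x,0))/x$, hence also its limit as $x\to0$, whose matrix
in the basis $e_1,e_2$ is $\mathrm{diag}(r,-r)$. Thus $e_1$ and $e_2$
are Fourier modes up to phases. They are eigenvectors of $g(x,0)$ for
all $x$, with respective eigenvalues
\begin{equation}\label{diab}
 \bar V(x,0)+rx+\ode(x^2),\qquad \bar V(x,0)-rx+\ode(x^2).
\end{equation}
In particular, $e_1$ belongs to the level $\cB$ on the left of the
origin and to the level $\cA$ on the right.

\section{Perturbed B-O States}

We fix an integer $j\ge0$, a momentum $\eta^0>0$, a time $T>0$, complex
numbers $A_0,B_0$ with $\mathrm{Re}\,\bar A_0B_0=1$, and exponents
$2/3<\kappa<1$ and $0<\alpha<1-\kappa$. Set
\[
 \nu=\frac r{2\eta^0},\qquad t_0=\delta^\kappa,\qquad
 \varrho=\frac\delta{t_0}+\frac{t_0^3}{\delta^2}
 =\delta^{1-\kappa}+\delta^{3\kappa-2}.
\]
Then $t_0\le t_0^2/\delta\le\varrho$, and $\varrho\to0$.

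For $\mathrm{Re}\,\bar AB=1$, the profiles of \cite{H98} are
\[
 \phi_j(A,B;y)=(2^jj!)^{-1/2}\,(\bar By-\bar A\partial_y)^j\,
 \pi^{-1/4}A^{-1/2}\e^{-By^2/2A}.
\]
The square root is fixed at $A_0$ and followed by continuity. Since
$|A|\ge1/|B|$ and $\mathrm{Re}(B/A)=|A|^{-2}$, bounded sets of
parameters give bounded sets of Schwartz functions. Conjugating the
operator $\bar By-\bar A\partial_y$ by $\e^{icy^2/2}$ shows that
\begin{equation}\label{chirp}
 \e^{icy^2/2}\phi_j(A,B;y)=\phi_j(A,B-icA;y),\qquad c\in\R .
\end{equation}
Let $F$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$.

\medskip\noindent
{\bf Definition:} A {\em packet driven by} a real potential $V$ is a
function
\begin{equation}\label{packet}
 u(x,t)=\delta^{-1/2}\e^{i(S+\eta(x-a))/\delta^2}\,
 F(\delta^\alpha|y|)\,\phi_j(A,B;y),\qquad y=\frac{x-a}\delta,
\end{equation}
whose parameters solve
\begin{equation}\label{class}
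\begin{aligned}
 &\dot a=\eta,\qquad \dot\eta=-V'(a),\qquad \dot S=\tfrac12\eta^2-V(a),\\
 &\dot A=iB,\qquad \dot B=iV''(a)A .
\end{aligned}
\end{equation}
These equations preserve $\mathrm{Re}\,\bar AB=1$. The packet is
supported in the interval
$I_t=\{x:|x-a(t)|\le2\delta^{1-\alpha}\}$, whose length is $o(t_0)$.

\medskip
We next introduce the potentials used near the crossing. Let $\tV_0$
and $\tb$ be the Taylor polynomials of degree two in $\delta$ of
$\bar V$ and $b$. For $\ell\in\{-1,0,1\}$ put
\begin{equation}\label{pot}
 \tV_\ell=\tV_0+\ell|\tb|=\bar V+\ell|b|+\ode(\delta^3).
\end{equation}
With each of these potentials we associate an energy and, for small
$x$, a momentum and a phase:
\begin{equation}\label{wkb}
\begin{aligned}
 &E_\ell=\tfrac12\big(\eta^0-(1+\ell)r\delta/\eta^0\big)^2+\tV_\ell(0),\\
 &k_\ell(x)=\sqrt{2(E_\ell-\tV_\ell(x))},\qquad
 \Omega_\ell(x,t)=\int_0^xk_\ell(\xi)\,d\xi-E_\ell t .
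\end{aligned}
\end{equation}

\medskip\noindent
{\bf Definition:} The {\em perturbed B-O states} are
\begin{equation}\label{states}
\begin{aligned}
 &\tpsi_j^{\cB-}=-u_{-1}e_1 &&\quad(-T\le t\le-t_0),\\
 &\tpsi_j^{\cA+}=u_1e_1,\qquad \tpsi_j^{\cB+}=u_{-1}e_2 &&\quad(t_0\le t\le T).
\end{aligned}
\end{equation}
Here the packet $u_\ell$ is started at $t=\pm t_0$ from any data with
$\mathrm{Re}\,\bar AB=1$ and
\begin{equation}\label{start}
\begin{aligned}
 &a=\eta^0t+\ode(t_0^2),\qquad \eta=k_\ell(a),\qquad S=\Omega_\ell(a,t),\\
 &(A,B)=(A_0,\,B_0\pm2i\ell\nu A_0)+\ode(t_0).
\end{aligned}
\end{equation}
For $t_0\le|t|\le\tau$ it is driven by $\tV_\ell$, where $\tau\in(0,T)$
is small and independent of $\delta$. To continue it, write the state
as $u_\ell\Phi$ and let $\mu_0(x)$ be the eigenvalue of $g(x,0)$ on the
constant vector $\Phi$. For $\tau\le|t|\le T$ the packet is driven by
the Rayleigh-Schr\"odinger polynomial $\mu_0+\delta\mu_1+\delta^2\mu_2$
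of the eigenvalue of $g(x,\delta)$ issuing from $\mu_0(x)$. All
parameters are continuous at $\pm\tau$.

\medskip
The last step presupposes, as does \cite[Lemma~5.4]{EJ}, that no
further crossing is met:

\medskip\noindent
{\bf H3:} {\it For each of the three states and $\tau\le|t|\le T$, the
point $a(t)$ stays in a compact set, independent of $\delta$, on which
$\mu_0(x)$ is simple.}

\medskip
Finally, let $u_0$ be the packet driven by the smooth potential $\tV_0$
for $|t|\le t_0$, with $(a,\eta,S,A,B)=(0,k_0(0),0,A_0,B_0)$ at $t=0$.
Energy conservation gives $\eta=k_0(a)$, and therefore
$\dot S=\eta^2-E_0=\frac d{dt}\Omega_0(a,t)$. Hence {\em $u_0$ satisfies
(\ref{start}) with $\ell=0$ at both instants $\pm t_0$.}

Of the other three packets we need only crude bounds.

\begin{lem}\label{bounds}
Let $\tau$ be small enough. For each state in (\ref{states}) the
parameters $a,\eta,A,B$ are bounded, and on $I_t$ we have
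$\sign(t)\,x\ge c|t|$ and $|V'''(x)|\le C/t^2$, where $V$ is the driving
potential and $c>0$.
\end{lem}
{\sl Proof:} Put $s=|\tb|$. By (\ref{normal}),
$s=r\sqrt{x^2+\delta^2}+\ode(2)$ and $\tb'=(r,0,0)+\ode(|x|+\delta)$, so
that $\tb\wedge\tb'=\ode(\delta+x^2)$. Consequently
\begin{equation}\label{sder}
\begin{aligned}
 s'&=\frac{\tb\cdot\tb'}s=\frac{rx}{\sqrt{x^2+\delta^2}}+\ode(|x|+\delta),\\
 s''&=\frac{\tb\cdot\tb''}s+\frac{|\tb\wedge\tb'|^2}{s^3}
 =\ode\Big(1+\frac{\delta^2}{s^3}\Big).
\end{aligned}
\end{equation}
From $2ss'''+6s's''=(s^2)'''=\ode(1)$ we also get $s'''=\ode(s^{-2})$.
The force is thus bounded near the origin. For small $\tau$ it follows
that $\eta$ and $a/t$ lie between $\eta^0/2$ and $2\eta^0$ when
$t_0\le|t|\le\tau$, which gives the two bounds on $I_t$. For
$|t|\ge\tau$ they follow from H3, whose compact set omits the origin.
Lastly, $\int|V''(a(t))|\,dt\le C(1+\delta^2/t_0^2)\le C$, so the
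solution $(A,B)$ of the linear system in (\ref{class}) is bounded. \ep

\section{Quantum Propagation}

The next estimate will serve both far from the crossing and close to it.

\begin{lem}\label{product}
Let $u$ be a packet driven by $V$ on $[t_1,t_2]$, with $a,\eta,A,B$
bounded. Let $U(x)$ be a smooth $D$-valued function near the intervals
$I_t$, with $|U|\le C$. Then
\[
 \big\|\e^{-i(t_2-t_1)H/\delta^2}\big(u(t_1)U\big)-u(t_2)U\big\|
 \le\frac C{\delta^2}\int_{t_1}^{t_2}\sup_{x\in I_t}\cE\;dt,
\]
where
\[
 \cE=\big|i\delta^2\eta U'-(g-V)U\big|
 +\delta^3\big(1+|V'''|+|U'|\big)+\delta^4|U''| .
\]
\end{lem}
{\sl Proof:} Let
$\Lambda=i\partial_t+\frac12\partial_y^2-\frac12V''(a)y^2$. By
(\ref{class}), $\Lambda$ annihilates $\phi_0$ and commutes with
$\bar By-\bar A\partial_y$, so $\Lambda\phi_j=0$. The derivatives of the
cutoff are supported in $|y|\ge\delta^{-\alpha}$, hence
$\Lambda(F\phi_j)$ is smaller in $L^2$ than any power of $\delta$.

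In the representation (\ref{packet}), the operator $p-\eta$ acts on the
profile $F\phi_j$ as $-i\delta\partial_y$, and
$i\delta^2\partial_t-\frac12p^2-V$ acts as $\delta^2\Lambda$ minus the
remainder of the quadratic Taylor expansion of $V$ at $a$. Therefore
\begin{equation}\label{scalar}
 \|(p-\eta)u\|\le C\delta,\qquad
 \|(i\delta^2\partial_t-\tfrac12p^2-V)u\|\le C\delta^3\sup_{I_t}(1+|V'''|),
\end{equation}
and $u$, $pu$, $p^2u$ are bounded in norm. The Leibniz rule gives
\begin{align*}
 (i\delta^2\partial_t-\tfrac12p^2-g)(uU)
 ={}&\big[(i\delta^2\partial_t-\tfrac12p^2-V)u\big]U
 +u\big[i\delta^2\eta U'-(g-V)U\big]\\
 &+i\delta^2\big[(p-\eta)u\big]U'+\tfrac12\delta^4uU'',
\end{align*}
which has norm at most $C\sup_{I_t}\cE$ by (\ref{scalar}). By H1 the
rest of $H$ contributes at most
\[
 C\delta^4\big(\|p^2(uU)\|+\|p(uU)\|\big)
 \le C\delta^4\sup_{I_t}\big(1+\delta^2|U'|+\delta^4|U''|\big)
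 \le C\sup_{I_t}\cE .
\]
It remains to integrate the identity
\[
 i\delta^2\partial_t\big(\e^{itH/\delta^2}uU\big)
 =\e^{itH/\delta^2}(i\delta^2\partial_t-H)(uU)
\]
from $t_1$ to $t_2$. \ep

\section{Propagation through the Avoided Crossing}

We first show that each perturbed state follows the true evolution on
the whole of its time interval.

\begin{lem}\label{outer}
If $\tpsi$ is one of the states (\ref{states}) and $t_1,t_2$ lie in its
time interval, then
\[
 \big\|\e^{-i(t_2-t_1)H/\delta^2}\tpsi(t_1)-\tpsi(t_2)\big\|\le C\delta/t_0 .
\]
\end{lem}
{\sl Proof:} Write $\tpsi=u_\ell\Phi$ and let $x\in I_t$. The distance
from $\mu_0(x)$ to the rest of the spectrum of $g(x,0)$ is at least
$2c|x|$ for some $c>0$. This follows from H2 and (\ref{diab}) near the
origin, and from H3 elsewhere. On the circle $|\zeta-\mu_0(x)|=c|x|$
the resolvent of $g(x,0)$ is thus $\ode(1/|x|)$ as a map into $D$.
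Since $\delta/|x|\le C\delta/t_0\to0$, the Neumann series gives the same
bound for the resolvent of $g(x,\epsilon)$, $0\le\epsilon\le\delta$.
Consider the Riesz projection of $\Phi$,
\[
 U(x,\epsilon)=\frac1{2\pi i}\oint\big(\zeta-g(x,\epsilon)\big)^{-1}\Phi\,d\zeta .
\]
We may differentiate with the circle held fixed. Each derivative, in
either variable, brings in at most one more resolvent, so
$|\partial_x^m\partial_\epsilon^nU|\le C|x|^{-m-n}$ for $m+n\le2$. But
$U(x,0)=\Phi$ is independent of $x$. Integrating in $\epsilon$, we find
for $U=U(\cdot,\delta)$ the first two of the bounds
\begin{equation}\label{U}
 |U-\Phi|\le\frac{C\delta}{|x|},\qquad |U'|\le\frac{C\delta}{x^2},\qquad
 |U''|\le\frac C{x^2};
\end{equation}
the third is the case $m=2$, $n=0$.

Moreover $gU=\mu U$, where $\mu$ is the only eigenvalue inside the
circle, and $\mu-V=\ode(\delta^3)$. For $|t|\ge\tau$ the last relation
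is Taylor's formula. For $|t|\le\tau$ it is (\ref{pot}), because the
eigenvalue $\bar V+\ell|b|$ equals $\mu_0(x)+\ode(\delta)$ and so is the
one inside the circle.

By Lemma~\ref{bounds} we conclude that $\cE\le C\delta^3/t^2$ on $I_t$.
Lemma~\ref{product}, applied on each side of $|t|=\tau$ with the same
$U$, bounds the error for $u_\ell U$ by
$C\int_{t_0}^\infty\delta\,t^{-2}dt=C\delta/t_0$. By (\ref{U}),
replacing $U$ by $\Phi$ costs no more than this. \ep

For $|t|\le t_0$ we choose $U$ so that the two parts of the first term
of $\cE$ cancel. This leads to the Landau-Zener system
\begin{equation}\label{lz}
 i\frac{df}{dz}=2\nu\begin{pmatrix}z&1\\1&-z\end{pmatrix}f
\end{equation}
in the variable $z=x/\delta$. Its adiabatic phase is
\begin{equation}\label{Theta}
\begin{aligned}
 \Theta(z)&=2\nu\int_0^z\sqrt{1+\xi^2}\,d\xi\\
 &=\sign(z)\,\nu\big(z^2+\tfrac12+\ln(2|z|)\big)+\ode(z^{-2}),
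 \qquad|z|\to\infty .
\end{aligned}
\end{equation}
The following classical connection formula is proved in the appendix.

\begin{lem}\label{connect}
The system (\ref{lz}) has a solution $f=(f_1,f_2)$ such that
\[
 f(z)=\begin{cases}
 \big(-\e^{i\Theta(z)},\,0\big)+\ode(1/|z|),&z\to-\infty,\\[2pt]
 \big(c_\cA\e^{-i\Theta(z)},\,c_\cB\e^{i\Theta(z)}\big)+\ode(1/z),&z\to+\infty,
 \end{cases}
\]
where
\begin{equation}\label{coef}
 c_\cA=-\e^{-\pi\nu},\qquad
 c_\cB=\frac{\sqrt{2\pi\nu}\;\e^{-\pi\nu/2}\,\e^{i\lambda}}{\Gamma(1+i\nu)},\qquad
 \lambda=\frac\pi4+\nu(\ln\nu-1).
\end{equation}
\end{lem}

\noindent With this solution we define
\[
 U_0(x)=f_1(x/\delta)\,\psi_1(x,\delta)+f_2(x/\delta)\,\psi_2(x,\delta).
\]

\begin{lem}\label{inner}
For $t_1,t_2\in[-t_0,t_0]$,
\[
 \big\|\e^{-i(t_2-t_1)H/\delta^2}\big(u_0(t_1)U_0\big)-u_0(t_2)U_0\big\|
 \le Ct_0^3/\delta^2 .
\]
\end{lem}
{\sl Proof:} Here $\eta=\eta^0+\ode(t_0)$, and $x=\ode(t_0)$ on $I_t$. The
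matrix in (\ref{lz}) is Hermitian, so $|f|=1$, and the equation gives
$\delta^2|U_0'|\le Ct_0$ and $\delta^4|U_0''|\le Ct_0^2$. Since
$2\nu\eta^0=r$, it follows from (\ref{lz}) and (\ref{normal}) that
$i\delta^2\eta U_0'$ and $(g-\tV_0)U_0$ both equal, up to $\ode(t_0^2)$,
the vector with components
\[
 r\begin{pmatrix}x&\delta\\ \delta&-x\end{pmatrix}f(x/\delta)
\]
in the basis $\psi_1,\psi_2$. Hence $\cE\le Ct_0^2$, and
Lemma~\ref{product} applies. \ep

It remains to see that the factors $\e^{\pm i\Theta}$ carried by $f$ are
just what turns the mean packet into the packets of the two levels.

\begin{lem}\label{match}
At $t=\pm t_0$, the packets in (\ref{states}) satisfy
\[
 \big\|u_\ell-\e^{-i\ell\Theta(x/\delta)}u_0\big\|\le C\varrho .
\]
\end{lem}
{\sl Proof:} Let $\ell\in\{-1,0,1\}$ and $q=\partial_x\bar V(0,0)/\eta^0$.
By (\ref{sder}) we have on $I_t$
\[
 k_\ell'=-\tV_\ell'/k_\ell=-(q\pm2\ell\nu)+\ode(\varrho).
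\]
According to (\ref{start}), $S+\eta(x-a)$ is the linear Taylor
polynomial of $\Omega_\ell(\cdot,t)$ at $a$. Thus
\[
 \frac{S+\eta(x-a)}{\delta^2}
 =\frac{\Omega_\ell(x,t)}{\delta^2}+(q\pm2\ell\nu)\frac{y^2}2+\ode(\varrho y^2).
\]
By (\ref{chirp}), the term $\pm\ell\nu y^2$ cancels the shift of $B$ in
(\ref{start}). Also $y$ differs from $(x-\eta^0t)/\delta$ by a constant
of size $\ode(t_0^2/\delta)=\ode(\varrho)$. Hence, in norm,
\begin{equation}\label{envelope}
 u_\ell=\e^{i\Omega_\ell(x,t)/\delta^2}\,
 \delta^{-1/2}\,w\Big(\frac{x-\eta^0t}\delta\Big)+\ode(\varrho),
\end{equation}
where the envelope
$w(y)=F(\delta^\alpha|y|)\,\e^{iqy^2/2}\phi_j(A_0,B_0;y)$ does not depend
on $\ell$.

To compare the phases, insert
$\tV_\ell-\tV_0=\ell r\sqrt{x^2+\delta^2}+\ode(2)$ in (\ref{wkb}). This
gives $E_\ell-E_0=\ode(\delta^2)$ and
\begin{equation}\label{kdiff}
 k_\ell-k_0=\frac{k_\ell^2-k_0^2}{k_\ell+k_0}
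 =-2\ell\nu\sqrt{x^2+\delta^2}+\ode(2).
\end{equation}
So $\Omega_\ell-\Omega_0=-\ell\delta^2\Theta(x/\delta)+\ode(t_0^3)$ for
$x,t=\ode(t_0)$, and the claim follows from (\ref{envelope}). \ep

We can now state and prove the theorem of Exner and Joye.

\begin{thm}\label{main}
Assume H0--H3, let $2/3<\kappa<1$, and let $\tau$ be as in
Lemma~\ref{bounds}. Let $\psi$ be the solution of (\ref{schro}) with
$\psi(-T)=\tpsi_j^{\cB-}(-T)$, and put
$\varrho=\delta^{1-\kappa}+\delta^{3\kappa-2}$. Then the following hold
in norm as $\delta\to0$, uniformly in $t$. For
$-T\le t\le-\delta^\kappa$,
\begin{equation}\label{in}
 \psi(t)=\tpsi_j^{\cB-}(t)+\ode(\varrho).
\end{equation}
For $|t|\le\delta^\kappa$, $\psi(t)=u_0(t)U_0+\ode(\varrho)$. For
$\delta^\kappa\le t\le T$,
\begin{equation}\label{out}
\begin{aligned}
 \psi(t)={}&-\e^{-\pi r/2\eta^0}\,\tpsi_j^{\cA+}(t)\\
 &+\e^{-\pi r/4\eta^0}\sqrt{\frac{\pi r}{\eta^0}}\,
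 \frac{\e^{i\lambda}}{\Gamma\big(1+\frac{ir}{2\eta^0}\big)}\,\tpsi_j^{\cB+}(t)
 +\ode(\varrho),
\end{aligned}
\end{equation}
with $\lambda$ given by (\ref{coef}).

If the starting values of $\eta,S$ in (\ref{start}) are changed by
$o(\delta^2)$, and those of $A,B$ by $o(1)$, the same conclusions hold
with $o(1)$ in place of $\ode(\varrho)$.
\end{thm}
{\sl Proof:} On the support of $u_0(\pm t_0)$ we have
$\pm x/\delta\ge ct_0/\delta$ and $\psi_n(x,\delta)=e_n+\ode(t_0)$.
Lemmas~\ref{connect} and~\ref{match} therefore give
\begin{align*}
 u_0(-t_0)U_0&=\tpsi_j^{\cB-}(-t_0)+\ode(\varrho),\\
 u_0(t_0)U_0&=c_\cA\tpsi_j^{\cA+}(t_0)+c_\cB\tpsi_j^{\cB+}(t_0)+\ode(\varrho).
\end{align*}
Apply Lemma~\ref{outer} up to time $-t_0$, then Lemma~\ref{inner} up to
time $t_0$, and then Lemma~\ref{outer} to each outgoing state. The
evolution is unitary, so the errors add.

The changes allowed in the last statement alter the packets at
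$\pm t_0$ by $o(1)$ in norm, and they do not affect the proofs of
Lemmas~\ref{bounds} and~\ref{outer}. \ep

\noindent{\bf Remarks:}\quad 1. The choice $\kappa=3/4$ gives the error
$\ode(\delta^{1/4})$.

\smallskip\noindent
2. The assumption that $g(x,0)$ is diagonal can be dropped at the price
of one more term. The matrix of $(g(x,0)-\bar V(x,0))/x$ on the
spectral subspace is smooth and has simple eigenvalues. So each vector
$\Phi$ extends to a smooth unit eigenvector $\chi(x)$ of $g(x,0)$ with
$\chi(0)=\Phi$ and $\langle\chi,\chi'\rangle=0$, which then replaces it
in (\ref{states}). As $\chi=\Phi+\ode(t_0)$ on $I_{\pm t_0}$, only
Lemma~\ref{outer} needs attention. The Riesz projection $U$ of $\chi$
now satisfies $U'=\chi'+\ode(\delta/x^2)$. Add to $U$ the usual
adiabatic correction $i\delta^2\eta(t)G\chi'$, where $G(x)$ is the
reduced resolvent of $g(x,0)$ at $\mu_0(x)$. Since
$(g-V)G\chi'=\chi'+\ode(\delta/|x|)$, the correction cancels the new term
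$i\delta^2\eta\chi'$ in $\cE$. Integration over the same circle gives
$\partial_x^mG=\ode(|x|^{-m-1})$, so again $\cE\le C\delta^3/t^2$. The
extra term $i\delta^2u\,\partial_tU$ in the Leibniz formula is
$\ode(\delta^4/|t|)$, and the lemma follows as before.

\section{Appendix}

{\bf Proof of Lemma~\ref{connect}:} With the principal branch of
$\xi^{i\nu}$, put
\[
 K=\xi^{i\nu}\,\e^{i\nu(4z\xi-2\xi^2-z^2)},\qquad
 Y=\begin{pmatrix}2(z-\xi)\\1\end{pmatrix}K .
\]
Differentiation gives
\[
 i\partial_zY-2\nu\begin{pmatrix}z&1\\1&-z\end{pmatrix}Y
 =\begin{pmatrix}2i\,\partial_\xi(\xi K)\\0\end{pmatrix}.
\]
Let $L$ be the ray $\e^{-i\pi/4}[0,\infty)$. On the rays $\pm L$, both
oriented away from the origin, $\e^{-2i\nu\xi^2}=\e^{-2\nu|\xi|^2}$. Thus
$\xi K$ vanishes at both ends of $L$, and $\int_LY\,d\xi$ solves
(\ref{lz}).

On the ray $L_z=-\sign(z)L$ we have
$|\e^{4i\nu z\xi}|=\e^{-2\sqrt2\,\nu|z\xi|}$, so the second component of
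$\int_{L_z}Y\,d\xi$ is $\ode(1/|z|)$. In the first we may replace
$2(z-\xi)\e^{-2i\nu\xi^2}$ by $2z$, with an error $\ode(z^{-2})$. What
remains is Euler's integral, and by (\ref{Theta}) its value is
\[
 2z\,\e^{-i\nu z^2}\,\frac{\Gamma(1+i\nu)}{(-4i\nu z)^{1+i\nu}}
 =N\e^{-\sign(z)\pi\nu/2}\,\e^{-i|\Theta(z)|}+\ode(z^{-2}),
\]
where $N=i\,\Gamma(1+i\nu)\,\e^{i\nu/2}(2\nu)^{-1-i\nu}$. This settles the
case $z<0$, in which $L_z=L$.

For $z>0$, the difference $\int_L-\int_{L_z}$ is the integral over the
line $\e^{-i\pi/4}\R$. By Cauchy's theorem we may move it to
$z+\e^{-i\pi/4}\R$: the strip in between avoids the cut, and $Y$ is
bounded near $0$ and has Gaussian decay along the strip. For
$\xi=z+\e^{-i\pi/4}\omega$ with $\omega\in\R$, we have $|\xi|\ge z/\sqrt2$
and hence
\[
 K=\e^{i\nu z^2}\e^{-2\nu\omega^2}\big(z^{i\nu}+\ode(|\omega|/z)\big).
\]
The first component of the line integral is $\ode(1/z)$, because
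$z-\xi$ is odd in $\omega$. The second is a Gaussian integral, equal to
\[
 M\e^{i\Theta(z)}+\ode(1/z),\qquad
 M=\sqrt{\frac\pi{2\nu}}\;2^{-i\nu}\,\e^{-i\pi/4-i\nu/2}.
\]
Therefore $f=-\e^{-\pi\nu/2}N^{-1}\int_LY\,d\xi$ has the stated
asymptotics, with $c_\cA=-\e^{-\pi\nu}$ and $c_\cB=-\e^{-\pi\nu/2}M/N$.
These are the values (\ref{coef}). \ep

\noindent{\bf Comparison with the states of \cite{EJ}:} The profiles,
cutoffs, potentials and energies of Section~3 are those of \cite{EJ}.
We check that the other choices made there are covered by
Theorem~\ref{main}. They refer to the solution
$(a_*,\eta_*,S_*,A_*,B_*)$ of (\ref{class}) for the exact level
$V=\bar V+\ell|b|$, with data $(0,k_\ell(0),0,A_0,B_0)$ at $t=0$.

\smallskip\noindent
{\em Position, momentum and action.} For $|t|\le\tau$, energy
conservation and (\ref{pot}) give
\begin{equation}\label{exact}
 \dot a_*=k_\ell(a_*)+\ode(\delta^3),\qquad
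 S_*=\Omega_\ell(a_*,t)+\ode(\delta^3).
\end{equation}
For $|t|\le t_0$, insert $a_*=\eta^0t+\ode(t_0^2)$ in the Lipschitz
function $k_\ell$ and integrate, using (\ref{kdiff}):
\[
 a_*(t)=\eta^0t-\frac{r\delta t}{\eta^0}-\tV_0'(0)\frac{t^2}2
 -\frac{\ell\delta^2}{\eta^0}\,\Theta\Big(\frac{\eta^0t}\delta\Big)+\ode(t_0^3).
\]
Up to $o(\delta^2)$, the starting position in \cite[Corollary~5.5]{EJ} is
this expression with $\Theta$ expanded as in (\ref{Theta}). It is
therefore both $\eta^0t+\ode(t_0^2)$ and $a_*+o(\delta^2)$. The momentum
is defined in \cite{EJ} by $\eta=k_\ell(a)$. The starting action is not
written out there, but the action is required to equal
$S_*+o(\delta^2)$, which by (\ref{exact}) means
$S=\Omega_\ell(a,t)+o(\delta^2)$ at $t=\pm t_0$.

\smallskip\noindent
{\em Widths.} The bounds (\ref{sder}) hold for $|b|$ as well, so
$\int|V''(a_*)|\,dt$ is bounded on $[-t_0,t_0]$. Hence
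$A_*=A_0+\ode(t_0)$ there, and
\begin{align*}
 B_*(\pm t_0)-B_0&=i\int_0^{\pm t_0}V''(a_*)A_*\,dt
 =\frac{iA_0}{\eta^0}\Big[V'(a_*)\Big]_0^{\pm t_0}+o(1)\\
 &=\pm2i\ell\nu A_0+o(1),
\end{align*}
in agreement with (\ref{start}). The shift is printed with the opposite
sign in \cite{EJ}. This is a misprint, since \cite[Lemma~5.6]{EJ}
requires $B=B_*+o(1)$.

\smallskip\noindent
{\em Vectors.} The perturbed eigenvectors of \cite{EJ} are eigenvectors
of $g(x,0)$, normalized so that they tend to $-e_1$, $e_1$, $e_2$ on
$I_{\pm t_0}$. They thus have the form $\e^{i\vartheta(x,t)}\Phi$ with
$\vartheta=o(1)$ at the starting time. The transport condition imposed
on them reads $(\partial_t+\eta\partial_x)\vartheta=0$. So
$\vartheta=o(1)$ on every $I_t$, and the states differ from
(\ref{states}) by $o(1)$.

\smallskip\noindent
{\em Absence of further crossings.} In \cite{EJ} the condition H3 is put
on $a_*$ rather than on $a$. For $|t|\le\tau$ both solve
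$\dot a=k_\ell(a)+o(1)$, so $(a,\eta)$ and $(a_*,\eta_*)$ have the same
limit at $\pm\tau$ as $\delta\to0$. By continuous dependence on the
data, the two conditions are equivalent for small $\delta$.

\smallskip\noindent
{\em The phase.} In \cite{EJ} it is written as
\[
 \lambda=\frac\pi4+\frac{S_0}{\delta^2}
 +\nu\big(1+3\ln(2\eta^0)+\ln r-4\ln\delta\big),
\]
with a real constant $S_0$ which is not evaluated there. The
coefficients in (\ref{out}) are determined by the states up to $o(1)$,
so our computation fixes it. With the normalization $S_*(0)=0$ of
\cite{EJ}, formula (\ref{coef}) corresponds to
\[
 S_0=-2\nu\delta^2\big(1+2\ln(2\eta^0/\delta)\big).
\]

\end{document}
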